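\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbf R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\Ob}{{\mathcal O}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\ang}{\nabla_{\!\omega}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Incompressible elastodynamics in an exterior domain in 3D]
{Global existence for incompressible isotropic elastodynamics
in an exterior domain in three space dimensions}
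\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{74B20, 35L70, 35L20}

\begin{document}
\maketitle

\begin{abstract}
We study an incompressible isotropic hyperelastic body which fills the
exterior of a rigid star-shaped obstacle in $\R^3$ and is bonded to it.
For every stored energy with positive shear modulus, small smooth data give
a global classical solution, which scatters to a free shear wave.
The data need not have compact support.
This extends the theorem of Sideris and Thomases from the Cauchy problem to
the exterior problem.
\end{abstract}

{\it Keywords}. Exterior problem, Incompressible elastodynamics, Global existence

\section{Introduction and statement of main results}

Let $\Ob\subset\R^3$ be the closure of a bounded domain with smooth boundary.
Suppose that $\Omega=\R^3\setminus\Ob$ is filled with an incompressible elastic
material, and write $X(t,x)=x+u(t,x)$ for the position of the particle $x$.
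The stored energy $W$ is a smooth function near the identity in $SL(3,\R)$
with $W(QA)=W(AQ)=W(A)$ for $Q\in SO(3)$. Hence
$$W(A)=W(I)+\tfrac{\mu}{4}\tr(\log A^TA)^2+O(|A-I|^3).$$
We assume that the shear modulus $\mu$ is positive, and choose units in which
$\mu$ and the density equal $1$. The neo-Hookean, Mooney--Rivlin and Ogden
materials are examples. The displacement $u$ and the pressure $p$ solve
\begin{align}
&\pa_t^2u-\dv W'(\nabla X)+(\nabla X)^{-T}\nabla p=f,\quad \det\nabla X=1
 &&\text{in }(0,\infty)\times\Omega,\label{eq}\\
&u=0&&\text{on }(0,\infty)\times\pa\Omega,\label{bc}\\
&u(0,x)=\phi(x),\quad \pa_tu(0,x)=\psi(x)&&\text{in }\Omega.\label{ic}
\end{align}
Here $W'$ is computed from an extension of $W$ to all matrices near $I$.
The choice of extension affects only $p$, and we fix it in Lemma \ref{structure}.
The body force $f$, which may be zero, is smooth and compactly supported.
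After a scaling, $\Ob$ lies in the unit ball $B_1$ and $f$ is supported in
$[0,1]\times B_1$.

Given a large integer $N$, we assume that $\phi\in L^6(\Omega)$, that
$\nabla\phi,\psi\in H^{3N}(\Omega)$, and that
$$\det(I+\nabla\phi)=1,\qquad \dv\bigl((I+\nabla\phi)^{-1}\psi\bigr)=0.$$
The equations formally determine all $\pa_t^ju(0)$. At each step the pressure
is found from a Neumann problem, which expresses that the time derivatives of
$(\nabla X)^{-1}\pa_tu$ are divergence free and tangent to $\pa\Omega$.
We impose the {\it compatibility condition} that $\pa_t^ju(0)$ vanishes on
$\pa\Omega$ for $0\le j\le N+4$. It holds, for instance, if $\phi=\psi=0$ and
$f$ vanishes near $t=0$.

When there is no obstacle, small global solutions were obtained by Ebin
\cite{E93} for neo-Hookean materials (see also \cite{E96}), and by Sideris and
Thomases \cite{ST05,ST07} for general isotropic materials; see \cite{LW} for
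uniform energy bounds. The Hookean Cauchy problem in the plane was settled by
Lei \cite{Lei} and Wang \cite{Wang}, and thin domains were treated by Cai and
Wang \cite{CW}. Under the condition \eqref{bc}, Hrusa and Renardy \cite{HR}
proved local existence in bounded domains, and Lin and Zhang \cite{LZ} proved
global existence in the presence of viscosity. Metcalfe and Thomases \cite{MTh}
solved the exterior problem for compressible materials with a null structure.
Their setting has finite speed of propagation, which the pressure destroys.

For \eqref{eq}--\eqref{ic} we have found no global existence result in the
literature, even for a neo-Hookean material outside a ball.
We prove one for all isotropic materials. The size of the data is measured by
$$\ve=\sum_{|\alpha|\le5}\|\jb{x}^{|\alpha|}\pa_x^\alpha(\nabla\phi,\psi)\|_{H^N(\Omega)}
+\|f\|_{C^{N+2}},$$
and we write $\pa=(\pa_t,\nabla)$.

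\begin{theorem}\label{thm}
Let $\Ob$ be star-shaped with respect to the origin and let $N$ be sufficiently
large. There are $\ve_0,C>0$ with the following property.
If $(\phi,\psi,f)$ is as above and $\ve\le\ve_0$, then \eqref{eq}--\eqref{ic}
has a unique global solution such that
\begin{equation}\label{class}
\pa^\alpha\pa u,\ \pa^\beta\nabla p\in L^\infty_{\rm loc}([0,\infty);L^2(\Omega))
\qquad(|\alpha|\le N+2,\ |\beta|\le N+1).
\end{equation}
It satisfies $\jb{x}|\pa u|+\jb{t}|\pa_t\pa u|\le C\ve$ and
$$\sum_{|\alpha|\le N/2}\|\pa^\alpha\pa u(t)\|_{L^2}\le C\ve,\qquad
\sum_{|\alpha|\le N}\|\pa^\alpha\pa u(t)\|_{L^2}\le C\ve\jb{t}^{C\ve}.$$
Moreover, there is a divergence free solution $u^+$ of $\pa_t^2u^+=\Delta u^+$
in $\R^3$ with $\|\pa(u-u^+)(t)\|_{L^2(\Omega)}\to0$ as $t\to\infty$.
\end{theorem}

The weights in $\ve$ are of the type used for the Cauchy problem in \cite{ST07}.
For such data the incoming displacement is only known to be $O(t^{-1/2})$ at
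the obstacle. Through \eqref{bc} it drives the strain there, so $\nabla u$ is
also only $O(t^{-1/2})$. This is too slow for the usual energy argument.

We get around this with an idea which Kubo \cite{Kubo} introduced for planar
exterior problems (see \cite{HYY,HY} for later work in that direction).
Time derivatives satisfy the same boundary condition, and so they keep the
faster decay of the time derivatives of the incoming wave.
We arrange the top order energy identity so that every error term contains a
time derivative of $\pa u$ or $\nabla p$ of low order. These are $O(\ve/t)$.
As in \cite{Kubo}, the exterior problem is reduced to the Cauchy problem by the
cut-off method of Shibata and Tsutsumi \cite{ShTs}.

The method requires local decay for the wave equation with a pressure term,
which we also prove. We use the multiplier $x\cdot\nabla$ of Morawetz
\cite{Mor}, whose compatibility with the pressure is known from control theory
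\cite{Lions}, and a continuation argument in the spirit of Vodev \cite{Vod}.
This is the only place where the shape of $\Ob$ matters.
Away from the obstacle we use the ghost weight of Alinhac \cite{Ali} and an
inequality of Klainerman and Sideris \cite{KS}. All losses of derivatives are
recovered by interpolation with the top order energy, so that no weighted
vector field is needed at top order.

Section 2 fixes the notation and Section 3 contains the preliminary lemmas.
The linear exterior estimate is derived in Section 4, and Theorem \ref{thm} is
proved in Section 5. The resolvent estimate and the local existence theorem are
proved in the two appendices.

\section{Notation}

We write $r=|x|$, $\jb{s}=(1+|s|^2)^{1/2}$, $\vartheta=\jb{t+r}$,
$\Box=\pa_t^2-\Delta$, $B_R=\{r<R\}$ and $\Omega_R=\Omega\cap B_R$.
The $L^2$ norm in $x$ is $\|\cdot\|$, and $L^qL^2$ refers to $0\le t\le T$.
Implicit constants may depend on $\Ob$, $W$ and $N$, but not on $T$ or the
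solution, unless we say so.

Let $L^2_\sigma$ be the space of divergence free fields in $L^2(\Omega)$ with
zero normal trace. It is the orthogonal complement of the $L^2$ gradients.
On $\R^3$ we put $\cQ=\nabla\Delta^{-1}\dv$ and $P=I-\cQ$.

Let $\Gamma$ stand for $S=t\pa_t+x\cdot\nabla$ and the rotations
$O_{ij}=x_i\pa_j-x_j\pa_i$. Let $\ang=(r^{-1}O_{ij})$, and set
$$|h|_{a,k}=\sum_{|\alpha|\le a,\ |\beta|\le k}|\pa^\beta\Gamma^\alpha h|,
\qquad |h|_k=|h|_{0,k}.$$
On vector fields we may replace the rotations by the corresponding Lie
derivatives, which gives equivalent quantities. Then $\Gamma$ commutes with $P$,
and its commutators with $\Box$ and $\nabla\Delta^{-1}$ are constant multiples
of these operators.

Fix $\delta=1/40$. On $[0,T]\times\R^3$ or $[0,T]\times\Omega$ we define
\begin{align*}
\|y\|_{\cX}&=\|\pa y\|_{L^\infty L^2}
+\bigl\|\jb{r}^{-\frac12-\delta}(|\pa y|+\jb{r}^{-1}|y|)\bigr\|_{L^2L^2}\\
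&\qquad+\|\jb{t-r}^{-\frac12-\delta}\ang y\|_{L^2L^2},\\
\|h\|_{\cY}&=\inf_{h=h_1+h_2}\bigl(\|h_1\|_{L^1L^2}
+\|\jb{r}^{\frac12+\delta}h_2\|_{L^2L^2}\bigr),\\
\cN_k[v,\pi]&=\sum_{|\alpha|\le5,\ |\beta|\le k}\|\pa^\beta\Gamma^\alpha v\|_{\cX}
+\bigl\||\nabla\pi|_{5,k}+|\Box v|_{5,k}\bigr\|_{L^2L^2}.
\end{align*}
Near the obstacle we use
$$[h]_k=\sum_{j\le5,\ |\beta|\le k}\|\jb{t}^j\pa_t^j\pa^\beta h\|_{L^2((0,T)\times\Omega_3)}.$$
Since $t\pa_t=S-x\cdot\nabla$, we have, with norms over $\Omega_3$,
\begin{equation}\label{loc}
\||h|_{5,k}\|_{L^2L^2}\ls[h]_{k+5},\qquad [h]_k\ls\||h|_{5,k+5}\|_{L^2L^2}.
\end{equation}
If $T\ge1$, an $L^\infty L^2$ norm is controlled by $L^2L^2$ norms with one more
time derivative. We use this without comment.

Let $M=M(u)$ be the adjugate matrix of $\nabla X$, so that $M=(\nabla X)^{-1}$
for a solution. Write $M=\frac12\bM(X,X)$, where $\bM(a,b)$ is symmetric and
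bilinear in $\nabla a,\nabla b$. By Piola's identity, $\dv(\bM(a,b)c)$ is the
polarization of $6\det\nabla a$, and so it is symmetric in $a,b,c$.
In particular $\pa_t\det\nabla X=\dv(M\pa_tu)$.

For a solution we put $n_0=\lfloor N/2\rfloor+4$ and
\begin{gather*}
\cE_n(t)=\||\pa u(t)|_n\|+\||\nabla p(t)|_{n-1}\|,\qquad
\Lambda(t)=\sup_x(|\pa u|_{n_0}+|\nabla p|_{n_0}),\\
\Lambda_1(t)=\sup_x(|\pa_t\pa u|_{n_0-1}+|\pa_t\nabla p|_{n_0-1})\ls\Lambda(t).
\end{gather*}
Elliptic regularity for the Neumann problems of Section 1 gives
$\cE_N(0)\ls\ve$ and $\pa_t^ju(0)\in H^{3N+1-j}$ for $1\le j\le N+4$.

Finally, fix $\chi\in C_0^\infty(B_3)$ equal to $1$ near $\overline{B_2}$.
Let $\mathfrak B$ be Bogovski\u{\i}'s right inverse of the divergence on the
shell $\mathfrak A=\{2<r<3\}$. It maps functions of mean zero in
$H^k_0(\mathfrak A)$ to $H_0^{k+1}(\mathfrak A)$ \cite[Chapter III]{Galdi}.
If $z$ is divergence free with zero flux through $\pa B_2$, we set
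$$\chi\diamond z=\chi z-\mathfrak B(\nabla\chi\cdot z).$$
This field is divergence free, equals $z$ for $r\le2$, and vanishes for $r\ge3$.

\section{Preliminaries}

We begin with the structure of the nonlinearity. It is a Lagrangian form of the
null condition for shear waves used in \cite{ST07}.
Let $Q_{jk}(a,b)=\pa_ja\,\pa_kb-\pa_ka\,\pa_jb$. Recall that $\Gamma$ and $\pa$
map such forms to sums of such forms, and that
\begin{equation}\label{null}
|Q_{jk}(a,b)|\ls|\ang a||\nabla b|+|\nabla a||\ang b|.
\end{equation}

\begin{lemma}\label{structure}
For a suitable extension of $W$, the system \eqref{eq} reads
\begin{equation}\label{sys}
\Box u+\nabla p=F(u,p)+f,\qquad \dv u=g(u),
\end{equation}
where $g(u)=\dv u+1-\det(I+\nabla u)$ and
$$F(u,p)=\dv V'(\nabla u)-(M-I)^T\nabla p.$$
Here $V$ is smooth and $V(H)=\gamma\tr(\frac{H+H^T}2)^3+O(|H|^4)$ for a constant
$\gamma$. Where $\dv u=g(u)$, the field
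$\dv V'(\nabla u)-\frac{3\gamma}4\nabla|\nabla u|^2$ is a linear combination of
forms $Q_{jk}(\pa_x^\beta u^i,u^l)$ with $|\beta|\le1$, plus terms vanishing to
third order in $(\nabla u,\nabla^2u)$.
\end{lemma}

\begin{proof}
Let $A=I+H\in SL(3,\R)$. The matrix $L=\log A^TA=H+H^T+O(|H|^2)$ is traceless,
and $W$ is a function of $L$ invariant under conjugation by rotations.
Thus its Taylor polynomial of degree three is a combination of $1$, $\tr L^2$
and $\tr L^3$. Also $|A|^2=3+\frac12\tr L^2+\frac16\tr L^3+O(|L|^4)$.
Hence $W={\rm const}+\frac12|A|^2+V(H)$ on $SL(3,\R)$, where the fourth order
remainder is extended off $SL(3,\R)$ as a smooth function which is $O(|H|^4)$.
This gives \eqref{sys}.

Next, $V'(H)=\frac{3\gamma}4(H+H^T)^2+O(|H|^3)$. For $H_{ij}=\pa_ju^i$ we have,
summing over repeated indices,
\begin{align*}
(H^2)_{ij}&=Q_{kj}(u^i,u^k)+\pa_ju^i\dv u,\\
((H^T)^2)_{ij}&=Q_{ik}(u^k,u^j)+\pa_iu^j\dv u,\\
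\pa_j(HH^T)_{ij}&=Q_{jk}(\pa_ku^i,u^j)+\Delta u^i\dv u+\pa_ku^i\,\pa_k\dv u,\\
\pa_j(H^TH)_{ij}&=Q_{ij}(u^k,\pa_ju^k)+\pa_i|\nabla u|^2.
\end{align*}
Since $g(u)$ vanishes to second order, the terms containing $\dv u$ are cubic.
\end{proof}

The following elliptic estimate is classical \cite[Chapters IV, V]{Galdi}.

\begin{lemma}\label{stokes}
If $-\Delta v+\nabla\pi=h$ and $\dv v=d$ in $\Omega$, $v=0$ on $\pa\Omega$, and
$\nabla v\in L^2$, then for $j\ge0$
$$\|\nabla^2v\|_{H^j}+\|\nabla\pi\|_{H^j}\ls\|h\|_{H^j}+\|d\|_{H^{j+1}}+\|\nabla v\|.$$
The same holds with the left side taken over $\Omega_R$ and the right side over
$\Omega_{R'}$, for $1<R<R'$.
\end{lemma}

We turn to local decay. For $\re s>0$ and $h\in L^2(\Omega_3)$, extended by
zero, let $z=R(s)h\in H^1_0(\Omega)\cap L^2_\sigma$ be the solution of
$s^2z-\Delta z+\nabla\pi=h$. The next lemma is proved in Appendix A.

\begin{lemma}\label{resolvent}
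Let $\Ob$ be star-shaped. For some $b_0\in(0,1/2)$, the operator
$R(s):L^2(\Omega_3)\to H^1(\Omega_4)$ extends holomorphically to a neighborhood
of the set $\{-b_0\jb{\im s}^{-22}\le\re s\le1\}$, and its norm there is
$O(\jb{s}^{16})$.
\end{lemma}

\begin{lemma}\label{decay}
Let $h$ be supported in $r\le3$ and vanish for $t\le1$. Let $(z,\pi)$ be the
finite energy solution of $\Box z+\nabla\pi=h$, $\dv z=0$, $z|_{\pa\Omega}=0$
with zero data. There is an integer $c_0$, independent of $k$, such that
$$[z]_k+[\nabla\pi]_k\ls[h]_{k+c_0}.$$
\end{lemma}

\begin{proof}
By the Laplace transform, $z(t)=\int_0^t\mathcal K(t-t')(1+\pa_t)^{180}h(t')\,dt'$
with
$$\mathcal K(t)=\frac1{2\pi i}\int_{\re s=1}e^{st}(1+s)^{-180}R(s)\,ds.$$
Moving the contour to $\re s=-b_0\jb{\im s}^{-22}$, we get
$$\|\mathcal K(t)\|_{L^2(\Omega_3)\to H^1(\Omega_4)}
\ls\int_\R e^{-b_0t\jb{\lambda}^{-22}}\jb{\lambda}^{-164}d\lambda\ls\jb{t}^{-7}.$$
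Now $\pa_t^lz$ solves the same boundary value problem with source $\pa_t^lh$.
Since $\jb{t}^j\ls\jb{t-t'}^5\jb{t'}^j$ for $j\le5$, Young's inequality gives
$$\|\jb{t}^j\pa_t^{j+l}z\|_{L^2(0,T;H^1(\Omega_4))}\ls[h]_{l+180}.$$
The remaining derivatives of $z$, and those of $\nabla\pi$, are obtained
successively from the local form of Lemma \ref{stokes}, applied to the time
derivatives of $-\Delta z+\nabla\pi=h-\pa_t^2z$.
\end{proof}

For the Cauchy problem we need only the following.

\begin{lemma}\label{free}
For finite energy functions on $[0,T]\times\R^3$ we have
$\|y\|_{\cX}\ls\|\pa y(0)\|+\|\Box y\|_{\cY}$. Moreover $P$ is bounded on $\cY$.
\end{lemma}

\begin{proof}
The bound for the first two terms of the $\cX$ norm is the standard local
energy estimate; see \cite{MS,MT}. For the third, multiply $\Box y$ by
$e^{a(r-t)}\pa_ty$, where $a$ is bounded and $a'(q)=\jb{q}^{-1-2\delta}$, as in
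\cite{Ali}. The source contributes at most
$C\iint|\Box y||\pa_ty|$, which is bounded by $\|\Box y\|_{\cY}$ times the first
two terms. Finally, $\jb{r}^{1+2\delta}$ is an $A_2$ weight.
\end{proof}

\begin{lemma}\label{sobolev}
For functions on $\R^3$ vanishing at infinity, with $O$ denoting the rotations,
\begin{gather}
r^2|h|^2\ls\sum_{|\alpha|\le2}\|O^\alpha h\|\|\nabla O^\alpha h\|,\quad
r|h|^2\ls\sum_{|\alpha|\le2}\|\nabla O^\alpha h\|^2,\quad
|h|\ls\|\nabla h\|_{H^1},\label{sob}\\
t\|h(t)\|^2\ls\int_{t/2}^t(\|h\|^2+\|Sh\|^2)\,dt',\label{Ssob}\\
|t-r|(|\Delta y|+|\pa_t\pa y|)\ls|\pa y|_{1,0}+(t+r)|\Box y|.\label{KS}
\end{gather}
\end{lemma}

\begin{proof}
The first two inequalities in \eqref{sob} follow from the Sobolev embedding on
the unit sphere and an integration in $r$. The third is standard.
For \eqref{Ssob}, note that $t\frac d{dt}\|h\|^2=2\int h\,Sh\,dx+3\|h\|^2$.
The inequality \eqref{KS} is that of Klainerman and Sideris \cite{KS}.
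\end{proof}

The last preliminary is local existence. It is proved in Appendix B.

\begin{proposition}\label{local}
Let $\delta_0>0$ be small and let $\ve$ be small compared with $\delta_0$.
There are $T_*\in(0,\infty]$ and a solution on $[0,T_*)$, with the regularity
\eqref{class} on compact subintervals, such that $\Lambda\le\delta_0$.
If $T_*<\infty$, then $\sup_{t<T_*}\Lambda(t)\ge\delta_0/4$.
The solution is unique in this regularity class.
\end{proposition}

\section{Basic estimates}

The following theorem bounds the wave reflected by the obstacle.

\begin{theorem}\label{basic}
Let $\Ob$ be star-shaped and $T\ge1$. Let $h$ be a vector field on
$[0,T]\times\Omega_3$ which has zero flux through $\pa\Omega$ at each time and
vanishes on $\pa\Omega$ for $t\le1$. Let $(v,\pi)$ be the finite energy solution of
$$\Box v+\nabla\pi=0,\quad\dv v=0\quad\text{in }\Omega,\qquad v=h\quad\text{on }\pa\Omega$$
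with zero data. There is an integer $c_1$, independent of $k$, such that
$$\cN_k[v,\pi]\ls[h]_{k+c_1}.$$
\end{theorem}

\begin{proof}
At each time, solve the stationary Stokes problem in $\Omega_4$ with boundary
values $h$ on $\pa\Omega$ and $0$ on $\pa B_4$, and apply $\chi\diamond$ to the
result. We obtain a divergence free field $b$ which is supported in $r\le3$,
equals $h$ on $\pa\Omega$, and vanishes for $t\le1$.
The construction is linear and independent of $t$, so $[b]_k\ls[h]_{k+1}$.
Lemma \ref{decay} applies to $z=v-b$ and yields
\begin{equation}\label{zloc}
[z]_k+[\nabla\pi]_k\ls[h]_{k+c_0+3}.
\end{equation}

Normalize $\pi$ to have mean zero on $\mathfrak A$. The field
$z'=z-\chi\diamond z$ is divergence free on $\R^3$ and vanishes for $t\le1$. Put
$$h'=\Box z'+\nabla((1-\chi)\pi).$$
Then $h'$ is supported in $\overline{\mathfrak A}$, and
$[h']_k\ls[z]_{k+2}+[\nabla\pi]_k$. Moreover
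$$\Box z'=Ph',\qquad\nabla((1-\chi)\pi)=\cQ h'.$$
Commuting with $\pa^\beta\Gamma^\alpha$ and using Lemma \ref{free} and
\eqref{loc}, we find
$$\cN_k[z',(1-\chi)\pi]\ls\||h'|_{5,k}\|_{L^2L^2}\ls[h']_{k+5}.$$
Finally $v=z'+\chi\diamond z+b$. The pair $(\chi\diamond z+b,\chi\pi)$ is
supported in $r\le3$, so \eqref{loc} and \eqref{zloc} estimate it directly.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Let $(u,p)$ be the solution of Proposition \ref{local}, and let $T<T_*$.
We put
$$m=\lfloor N/2\rfloor+10,\qquad c=c_1+20,\qquad k_1=m+c+1.$$
Since $c$ does not depend on $N$, we can take $N$ so large that
\begin{equation}\label{N}
k_1<2(m-3),\qquad k_1\le N-60,\qquad
\theta:=\frac{k_1-(m-3)}{(N-10)-(m-3)}\le\frac\delta{10}.
\end{equation}

\subsection{Estimates of the energy}\label{s:energy}
We show that
\begin{equation}\label{energy}
\cE_N(t)\ls\ve\exp\Bigl(C\int_0^t\Lambda_1\,dt'\Bigr).
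\end{equation}
The point is that $\Lambda_1$ appears here, and not $\Lambda$.
The computation is carried out at a general order $n\le N+2$, since Appendix B
uses it again. For $n=N$ it is justified by \eqref{class}.
In this subsection and in Appendix B, a subscript on $u,p,f,X,M$ denotes the
number of time derivatives.

Apply Lemma \ref{stokes} to $\pa_t^l$ of \eqref{sys}. For $l+j\le n-1$ we get
$$\|\nabla^2u_l\|_{H^j}+\|\nabla p_l\|_{H^j}
\ls\|u_{l+2}\|_{H^j}+\|\nabla u_l\|+\Lambda\cE_n+\||f|_n\|.$$
Induction on $j$ and the smallness of $\Lambda$ give
\begin{equation}\label{ell}
\cE_n\ls\sum_{k\le n}\|\pa u_k\|+\||f|_n\|.
\end{equation}

The constraint says that $Mu_1\in L^2_\sigma$. Hence
$E_0=\int(\frac12|\pa u|^2+V(\nabla u))\,dx$ satisfies $E_0'=\int f\cdot u_1\,dx$.
For $1\le k\le n$ let
$$E_k=\frac12\int_\Omega\bigl(|\pa u_k|^2+V''(\nabla u)[\nabla u_k,\nabla u_k]\bigr)dx.$$
We differentiate \eqref{sys} $k$ times in $t$ and multiply by $u_{k+1}$, which
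vanishes on $\pa\Omega$.

We have $\pa_t^kV'(\nabla u)=V''(\nabla u)\nabla u_k+R_k$, where every term of
$R_k$ contains at least two factors $\nabla u_j$ with $1\le j\le k-1$.
Therefore $\|\dv R_k\|\ls\Lambda_1\cE_n$. Also $|\pa_tV''(\nabla u)|\ls\Lambda_1$.
For the pressure, we use that $\pa_t^k(Mu_1)$ is orthogonal to $\nabla p_k$.
We arrive at
\begin{align}\label{dE}
E_k'={}&\sum_{j=1}^k\binom kj\Bigl(\int\nabla p_k\cdot M_ju_{k+1-j}\,dx
-\int\nabla p_{k-j}\cdot M_ju_{k+1}\,dx\Bigr)\\
&+\int f_k\cdot u_{k+1}\,dx+O(\Lambda_1\cE_n^2).\notag
\end{align}

Set $\tau(\pi;a,b,d)=\int\nabla\pi\cdot\bM(a,b)d\,dx$. This is symmetric in
$a,b$. It is also symmetric in $b,d$ when both are time derivatives of $u$,
because then $\bM(a,b)d-\bM(a,d)b\in L^2_\sigma$.

The first integral in \eqref{dE} is a combination of terms
$\tau(p_k;X_i,u_j,u_l)$ with $j,l\ge1$ and $i+j+l=k+1$. Each of these equals
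$\frac d{dt}\tau(p_{k-1};X_i,u_j,u_l)$ minus three terms
$$\tau(p_{k-1};X_{i'},u_{j'},u_{l'}),\qquad j',l'\ge1,\quad i'+j'+l'=k+2.$$
By symmetry we may assume that $l'$ is the largest index. Then $l'\le k+1$ and
$i',j'\le k/2+1$, so the term is bounded by
$C\Lambda_1\|\nabla p_{k-1}\|\|u_{l'}\|\ls\Lambda_1\cE_n^2$.
In the same way $|\tau(p_{k-1};X_i,u_j,u_l)|\ls\Lambda\cE_n^2$.

The second integral in \eqref{dE} is a combination of terms
$\tau(p_l;X_i,X_j,u_{k+1})$ with $l+i+j=k$ and $l\le k-1$.
If two of $l,i,j$ are nonzero, we put the factor with the largest index in
$L^2$ and obtain the bound $C\Lambda_1\cE_n^2$. The only other term is
$$\tau(p;X,u_k,u_{k+1})=\frac12\frac d{dt}\tau(p;X,u_k,u_k)
-\frac12\tau(p_1;X,u_k,u_k)-\frac12\tau(p;u_1,u_k,u_k).$$
Here $|\tau(p;X,u_k,u_k)|\ls\Lambda\cE_n^2$, and the last two terms are
$O(\Lambda_1\cE_n^2)$.

Collecting the total derivatives in a quantity $J$, we have shown that
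\begin{equation}\label{mod}
\frac d{dt}\Bigl(\sum_{k\le n}E_k+J\Bigr)\ls\Lambda_1\cE_n^2+\||f|_n\|\cE_n,
\qquad|J|\ls\Lambda\cE_n^2.
\end{equation}
Now \eqref{ell}, \eqref{mod} and Gronwall's lemma give \eqref{energy}.
In particular $\Lambda\ls\cE_N\ls\ve$ for $t\le3$, $t<T_*$. Hence $T_*>2$, and
from now on $T\ge2$.

\subsection{Extension to the whole space}
Normalize $p$ to have mean zero on $\Omega_2$. Extend $u$ and $p$ into $\Ob$ by
a fixed linear operator which is bounded from $H^k(\Omega_2)$ to $H^k(B_2)$ for
all $k$. Call the extensions $U$ and $\Pi$. By Poincar\'e's inequality, $\cE_N$
also controls $\pa U$ and $\nabla\Pi$ on $\R^3$. Put
\begin{gather*}
F=F(U,\Pi),\qquad g=g(U),\qquad G=(M(U)-I)\pa_tU,\\
e=\Box U+\nabla\Pi-F,\qquad e'=\dv U-g.
\end{gather*}
Then $\pa_tg=-\dv G$. In $\Omega$ we have $e=f$ and $e'=0$.
Since $U=0$ on $\pa\Ob$, both $g$ and $e'$ have integral zero over $\Ob$.

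Let $\zeta(t)$ be smooth and equal to $1$ for $t\le1$. Let $(u^0,p^0)$ solve
$$\Box u^0+\nabla p^0=F+\zeta e,\qquad\dv u^0=g+\zeta e'\qquad\text{in }\R^3,$$
with the same initial data as $U$. Explicitly,
\begin{equation}\label{rep}
\begin{gathered}
\Box Pu^0=P(F+\zeta e),\qquad\cQ u^0=\nabla\Delta^{-1}(g+\zeta e'),\qquad
\pa_t\nabla\Delta^{-1}g=-\cQ G,\\
\nabla p^0=\cQ(F+\zeta e+\pa_tG)+\nabla g-\nabla\Delta^{-1}\Box(\zeta e').
\end{gathered}
\end{equation}
As long as $\zeta=1$, we have $u^0=U$ and $\nabla p^0=\nabla\Pi$.
We first check that the weighted norms are finite.

\begin{lemma}\label{finite}
The quantity $\sup_{t\le T}\||\pa U|_{5,N-60}+|\nabla\Pi|_{5,N-60}\|$ is finite
for $T<T_*$. For $T=2$ it is $O(\ve)$.
\end{lemma}

\begin{proof}
We use \eqref{rep} with $\zeta\equiv1$. Constants may depend on $T$.
Let $A=\ve+\sup_{t\le T}\cE_N$ and $D_{a,k}=|\pa U|_{a,k}+|\nabla\Pi|_{a,k}$.
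Take $k=N-10$, and put
$$y(R)=\sup_{t\le T,\ r\ge R}D_{0,k},\qquad
\eta(R)=\sup_{t\le T}\|D_{0,k+6}\|_{L^2(r\ge R/2-1)}.$$
Then $\eta\ls A$, and $\eta(R)\to0$ as $R\to\infty$ by continuity in time.

By \eqref{sob}, the free wave with the data of $PU$ contributes $O(A/r)$ to
$D_{0,k}$. So do the compactly supported sources $e,e'$.
The other sources in \eqref{rep}, together with the derivatives that we need,
are bounded by $q=D_{0,k}D_{0,k+4}$. Kirchhoff's formula and the kernel of $P$
bound their contribution at $x$ by
$$C\sup_{t\le T}\Bigl(\sup_{|x'-x|\le T+1}q(t,x')+\int\jb{x-x'}^{-3}q(t,x')\,dx'\Bigr).$$
On $|x'|\le r/2$ we use $\|q\|_{L^1}\ls A^2$. Elsewhere we use the
Cauchy--Schwarz and Sobolev inequalities. Thus for $R\ge4T+4$
$$y(R)\le C(A+A^2)R^{-1}+C\eta(R)\,y(R/2).$$
As soon as $C\eta\le1/4$, iteration shows that $Ry(R)$ is bounded.
Hence $\jb{r}D_{0,N-10}$ is bounded.

Suppose now that $D_{j-1,k}\in L^\infty L^2$, where $1\le j\le5$ and $k\le N-10$.
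Apply $j$ fields $\Gamma$ and at most $k-5$ derivatives to $F$, $g$ or $G$.
If all the fields fall on one factor, we use
$|\Gamma h|\ls\jb{r}|\pa h|$ once, and absorb $\jb{r}$ in another factor by the
bound just proved. Otherwise each factor carries at most $j-1$ fields, and we
use $H^2\subset L^\infty$. In both cases the result lies in $L^\infty L^2$.
Then \eqref{rep} and the energy estimate for $\Box$ give
$D_{j,k-10}\in L^\infty L^2$. Five such steps prove the first assertion.
For $T=2$ we have $A\ls\ve$, so $C\eta\le1/4$ for all $R$, and every bound above
is $O(\ve)$.
\end{proof}

By Lemma \ref{finite} and Hardy's inequality, the quantity
$$a=a(T)=\ve+\cN_m[U,\Pi]$$
is finite and continuous in $T$, and $a(2)\ls\ve$.
We shall prove that if $a$ is smaller than a fixed constant, then
\begin{equation}\label{goal}
a\ls\ve+a^2.
\end{equation}

\subsection{Pointwise estimates}
By \eqref{Ssob} for $t\ge1$, and by Lemma \ref{finite} for $t\le1$,
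\begin{equation}\label{fixed}
\||\nabla\Pi(t)|_{4,m}\|+\||\Box U(t)|_{4,m}\|\ls a\jb{t}^{-1/2}.
\end{equation}
Hence \eqref{sob} gives
\begin{equation}\label{pw}
\jb{r}|\pa U|_{3,m-2}+r^{1/2}|U|_{3,0}+\jb{r}\jb{t}^{1/2}|\nabla\Pi|_{2,m-2}\ls a.
\end{equation}
In particular $\Lambda\ls a$. Writing $t\pa_t=S-x\cdot\nabla$, we obtain from
\eqref{pw} the better bound $\Lambda_1\ls a\jb{t}^{-1}$ for the time
derivatives. By \eqref{energy},
\begin{equation}\label{growth}
\cE_N(t)\ls\ve\jb{t}^{Ca}\le\ve\jb{t}.
\end{equation}

We also need a gain away from the light cone:
\begin{equation}\label{off}
\jb{r}|\pa U|_{2,m-3}\ls a\jb{t}^{-1/8}\qquad\text{if }|t-r|\ge\tfrac12\jb{t}^{3/4}.
\end{equation}
For bounded $t$ this is contained in \eqref{pw}. For large $t$, let $\xi(t,r)$
be a cut-off which equals $1$ on this set and vanishes for
$|t-r|\le\frac14\jb{t}^{3/4}$, with $|\nabla^j\xi|\ls t^{-3j/4}$.
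Let $y=\pa^\beta\Gamma^\alpha U$ with $|\alpha|\le4$ and $|\beta|\le m-2$.
Integration by parts gives
$\|\xi\nabla^2y\|\ls\|\xi\Delta y\|+\||\nabla\xi|\nabla y\|$.
By \eqref{KS} and \eqref{fixed},
$$\|\nabla(\xi\pa y)\|\ls t^{-3/4}\||\pa y|_{1,0}\|+t^{1/4}\|\Box y\|\ls a\,t^{-1/4}.$$
Since $\|\xi\pa y\|\ls a$, the first and third inequalities of \eqref{sob} give
\eqref{off}.

\subsection{Estimates of the nonlinear terms}
We first raise the order of our bounds from about $m$ to $k_1$.
Let $\mathcal C\subset[0,T]\times\R^3$ be a unit cube and $q\in\{2,\infty\}$.
The interpolation inequality on $\mathcal C$ and \eqref{N} give
\begin{equation}\label{interp}
\||h|_{k_1}\|_{L^q(\mathcal C)}\ls\vartheta^\delta
\bigl(\||h|_{m-3}\|_{L^q(\mathcal C)}+\vartheta^{-10}\||h|_{N-10}\|_{L^q(\mathcal C)}\bigr),
\end{equation}
where $\vartheta$ is evaluated at any point of $\mathcal C$.
We take for $h$ the functions $\Gamma^\alpha\pa U$, $\Gamma^\alpha\nabla\Pi$ and
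$O_{ij}\Gamma^\alpha U$ with $|\alpha|\le5$. For these,
$$|h|_{N-10}\ls\vartheta^6(|\pa U|_{N-4}+|\nabla\Pi|_{N-4}).$$
By \eqref{growth}, the function $\vartheta^{-10}|h|_{N-10}$ is therefore
$O(\ve\vartheta^{-3})$ pointwise and $O(\ve)$ in $L^2L^2$.

Let $\Sigma=\{|t-r|\le\jb{t}^{3/4},\ t\ge100\}$. On $\Sigma$ we have $r\approx t$,
and $\Sigma$ does not meet the obstacle. From \eqref{pw}, \eqref{off} and
\eqref{interp} with $q=\infty$, we get
\begin{align}
|\pa U|_{3,k_1}&\ls a\vartheta^\delta\jb{r}^{-1},\label{low0}\\
1_{\Sigma^c}|\pa U|_{2,k_1}+|\nabla\Pi|_{2,k_1}
+1_\Sigma\!\!\sum_{|\alpha|\le2,\,|\beta|\le k_1}\!\!|\ang\pa^\beta\Gamma^\alpha U|
&\ls a\vartheta^\delta\jb{r}^{-1}\jb{t}^{-1/8}.\label{low1}
\end{align}
For the last term we used that it is bounded by
$Cr^{-1}(|U|_{3,0}+|\pa U|_{3,k_1})$.

Next let $\omega=\min(\jb{r},\jb{t})^{1/2+\delta}$ and
$$Y=\vartheta^{-\delta}\Bigl(\omega^{-1}|\pa U|_{5,k_1}+|\nabla\Pi|_{5,k_1}
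+1_\Sigma\jb{t-r}^{-\frac12-\delta}\!\!\sum_{|\alpha|\le5,\,|\beta|\le k_1}\!\!
|\ang\pa^\beta\Gamma^\alpha U|\Bigr).$$
With $k_1$ replaced by $m$, the expression in parentheses is $O(a)$ in $L^2L^2$,
by the definition of $a$. Apply \eqref{interp} with $q=2$ and sum over cubes.
The weights are comparable to constants on each cube. Commuting $\pa^\beta$ with
$O_{ij}$ only produces terms bounded by $r^{-1}|\pa U|_{5,k_1}$. We conclude that
\begin{equation}\label{high}
\|Y\|_{L^2L^2}\ls a.
\end{equation}

Put $F_0=F-\frac{3\gamma}4\nabla|\nabla U|^2$, so that $PF=PF_0$. We claim that
\begin{align}
|F|_{5,m+c}+|g|_{5,k_1}+|G|_{5,k_1}&\ls aY,\label{NL1}\\
|F_0|_{5,m+c}&\ls a\bigl(\jb{r}^{-\frac12-\delta}+\jb{t}^{-\frac{11}{20}}\bigr)Y.\label{NL2}
\end{align}
Each term to be estimated is a bounded function times a product of at least two
factors $\pa^\beta\Gamma^\alpha\pa U$ or $\pa^\beta\Gamma^\alpha\nabla\Pi$.
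We call a factor with the largest $|\alpha|$ high, and the others low.
The low factors have $|\alpha|\le2$. By \eqref{N}, at most one of them has
$|\beta|>m-3$, so the loss $\vartheta^\delta$ occurs at most once among them.
The high factor is bounded by $\vartheta^\delta\omega Y$.

Suppose that the product of the low factors obeys the bound in \eqref{low1}.
Then the term is at most
$$Ca\vartheta^{2\delta}\jb{r}^{-1}\jb{t}^{-1/8}\omega Y.$$
This is $\ls a\jb{r}^{-1/2-\delta}Y$ for $r\le t$, because $4\delta<1/8$.
It is $\ls a\jb{t}^{-11/20}Y$ for $r\ge t$, because $5/8-3\delta=11/20$.
This case covers all terms outside $\Sigma$. On $\Sigma$ it covers the terms of
third and higher order, and those in which $\nabla\Pi$ or an angular derivative
is low.

Any other term lives on $\Sigma$. By \eqref{low0} it is at most
$Cat^{2\delta-1}\omega Y\ls aY$, which proves \eqref{NL1}.
For $F_0$, Lemma \ref{structure} and \eqref{null} show that in such a term the
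high factor is $\nabla\Pi$ or an angular derivative. The term is then at most
$$Ca\,t^{2\delta-1}\jb{t-r}^{1/2+\delta}Y\ls a\,t^{-11/20}Y.$$
This proves \eqref{NL2}. By \eqref{high}, the left side of \eqref{NL1} is
$O(a^2)$ in $L^2L^2$, and that of \eqref{NL2} is $O(a^2)$ in $\cY$.

\subsection{Estimates of the generalized energy}
Choose $\zeta$ in \eqref{rep} to vanish for $t\ge2$.
The sources $\zeta e$ and $\zeta e'$ are compactly supported and, by
\eqref{energy}, of size $O(\ve)$ in all the norms we need.
Since $u^0=U$ for $t\le1$, Lemma \ref{finite} bounds the initial energies of
$\pa^\beta\Gamma^\alpha Pu^0$ by $C\ve$.

We estimate $Pu^0$ by Lemma \ref{free} and \eqref{NL2}.
By \eqref{rep} and \eqref{NL1}, the functions $|\pa\cQ u^0|_{5,k_1}$,
$|\nabla p^0|_{5,m+c}$ and $|\Box u^0|_{5,m+c}$ are $O(\ve+a^2)$ in $L^2L^2$.
With Hardy's inequality this also controls the $\cX$ norms of $\cQ u^0$. Thus
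\begin{equation}\label{inc}
\cN_{m+c}[u^0,p^0]\ls\ve+a^2,\qquad [u^0]_{m+c-5}\ls\ve+a^2,
\end{equation}
where the second bound follows from the first and \eqref{loc}.

In $\Omega$, the pair $(u-u^0,p-p^0)$ solves the problem of Theorem \ref{basic}
with $h=-u^0$. Indeed, $u^0=U$ vanishes on $\pa\Omega$ for $t\le1$, and its flux
through $\pa\Ob$ is $\int_\Ob(g+\zeta e')\,dx=0$.
Theorem \ref{basic} and \eqref{inc} give
$$\cN_{m+15}[u,p]\ls\ve+a^2\qquad\text{on }\Omega.$$
The extension operator commutes with $\jb{t}^j\pa_t^j$. Using \eqref{loc} and its
analogue on $B_3$, we deduce $\cN_m[U,\Pi]\ls\ve+a^2$. This is \eqref{goal}.

\subsection{End of the proof}
Since $a(T)$ is continuous and $a(2)\ls\ve$, the inequality \eqref{goal} implies
$a(T)\ls\ve$ for all $T<T_*$, provided $\ve_0$ is small.
Then $\Lambda\le C\ve<\delta_0/4$, and Proposition \ref{local} gives $T_*=\infty$.
The bounds in Theorem \ref{thm} follow from $a\ls\ve$, \eqref{pw},
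$\Lambda_1\ls a\jb{t}^{-1}$ and \eqref{growth}.

For scattering, we use the notation of the proof of Theorem \ref{basic} to write
$$u=(Pu^0+z')+(\cQ u^0+\chi\diamond z+b).$$
The first part is divergence free on $\R^3$, and $\Box(Pu^0+z')$ has finite $\cY$
norm on $[0,\infty)$. Its $\cY$ norm on $[t,\infty)$ tends to zero, so by
Lemma \ref{free} this part approaches a divergence free solution $u^+$ of the
free wave equation in the energy norm. The first and second derivatives of the
second part belong to $L^2([0,\infty)\times\Omega)$, so its energy tends to zero.
Theorem \ref{thm} is proved.\hfill$\qed$

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: Proof of Lemma \ref{resolvent}}

The free resolvent $R_0(s)=P(s^2-\Delta)^{-1}$ has the kernel
\begin{equation}\label{ker}
\frac{e^{-sr}}{4\pi r}I-\frac1{s^2}\nabla^2\,\frac{e^{-sr}-1+sr}{4\pi r}.
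\end{equation}
It is entire in $s$, and it is $O(1/r)$ for bounded $r$, uniformly in
$|\re s|\le5$. Also $\Delta R_0(s)h=s^2R_0(s)h-Ph$. By interior regularity and
Cauchy's formula, $R_0(s)$ and $\pa_sR_0(s)$ are $O(\jb{s}^2)$ as maps
$L^2(B_3)\to H^2(B_4)$ for $|\re s|\le4$.

Let $s=\sigma+i\lambda$ with $0<\sigma\le1$. Let $z=R(s)h$, with pressure $\pi$
of mean zero on $\mathfrak A$, and put $Z=\|z\|_{H^1(\Omega_4)}$.
By Ne\v{c}as' inequality $\|\pi\|_{L^2(\mathfrak A)}\ls\|h\|+\jb{s}^2Z$.
Hence the field
$$h'=(s^2-\Delta)(z-\chi\diamond z)+\nabla((1-\chi)\pi),$$
which is supported in $\overline{\mathfrak A}$, satisfies
\begin{equation}\label{hprime}
\|h'\|\ls\|h\|+\jb{s}^2Z,\quad z-\chi\diamond z=R_0(s)h',\quad
\nabla((1-\chi)\pi)=\cQ h'.
\end{equation}
So $z=O(r^{-3})$ and $\nabla z=O(r^{-4})$ at infinity, which justifies the
integrations below. After subtracting a constant from $\pi$, we also have
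$|\pi|\ls\|h'\|r^{-2}$ for $r\ge4$.

We first prove that
\begin{equation}\label{half}
Z\ls\jb{s}^5\sigma^{-1/2}\|h\|.
\end{equation}
Let $\mathsf e=|s|^2|z|^2+|\nabla z|^2$. Multiplying the equation by
$\bar s\bar z$, we get
\begin{equation}\label{A1}
\sigma\int\mathsf e\,dx\le|s|\|h\|Z.
\end{equation}

The field $x\cdot\nabla z$ is divergence free. If $\nu$ is the outer normal of
$\Omega$, then $\nu\cdot(x\cdot\nabla z)=(x\cdot\nu)\dv z=0$ on $\pa\Omega$.
So the pressure drops out when we multiply the equation by
$x\cdot\nabla\bar z+\bar z$. Using $s^2=2\sigma s-|s|^2$, we obtain
\begin{multline*}
\frac12\int\mathsf e\,dx+2\sigma^2\|z\|^2
-\frac12\int_{\pa\Omega}(x\cdot\nu)|\pa_\nu z|^2dS
+2\sigma\re\int sz\cdot(x\cdot\nabla\bar z)\,dx\\
=\re\int h\cdot(x\cdot\nabla\bar z+\bar z)\,dx.
\end{multline*}
Since $\Ob$ is star-shaped, $x\cdot\nu\le0$. Therefore
\begin{equation}\label{A2}
\frac12\int\mathsf e\,dx\le\sigma\int r\,\mathsf e\,dx+C\|h\|Z.
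\end{equation}

Next let $L\ge4$ and $\rho=\max(r,L)$. The multiplier $\rho\bar s\bar z$ gives
\begin{equation}\label{A3}
\sigma\int\rho\,\mathsf e\,dx\le\frac12\int_{r>L}\mathsf e\,dx
+|s|\int_{r>L}|\pi||z|\,dx+L|s|\|h\|Z.
\end{equation}
When we combine \eqref{A2} and \eqref{A3}, the energy in $r>L$ cancels.
We may assume $Z\ge\|h\|$, so that
$\|\pi\|_{L^2(r>L)}\ls\jb{s}^2L^{-1/2}Z$.
By Poincar\'e's inequality and \eqref{A1},
$$Z^2\ls\int_{\Omega_L}\mathsf e\,dx
\ls L\jb{s}\|h\|Z+\jb{s}^{5/2}(L\sigma)^{-1/2}\|h\|^{1/2}Z^{3/2}.$$
Hence $Z\ls\jb{s}^5(L+(L\sigma)^{-1})\|h\|$, and the choice $L=4\sigma^{-1/2}$
gives \eqref{half}.

The exponent of $\sigma^{-1}$ in \eqref{half} is less than $1$, and this lets us
cross the imaginary axis. For $|s'-s|\le3\sigma$ set
$$y=(R_0(s')-R_0(s))h',\qquad T(s')h=z+y-\chi\diamond y.$$
The field $T(s')h$ is divergence free and equals $z$ near $\pa\Omega$.
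By \eqref{hprime} it also equals $\chi\diamond z+R_0(s')h'-\chi\diamond y$.
Therefore, modulo gradients, $(s'^2-\Delta)T(s')h=h+K(s')h$, where
$$K(s')h=(s'^2-s^2)\,\chi\diamond z-(s'^2-\Delta)(\chi\diamond y).$$
The operator $K(s')$ acts on $L^2(\Omega_3)$ and is holomorphic in $s'$.
By \eqref{hprime} and \eqref{half},
$$\|K(s')\|\ls|s'-s|\jb{s}^{11}\sigma^{-1/2}\ls\jb{\lambda}^{11}\sigma^{1/2}.$$
Take $\sigma=b_0\jb{\lambda}^{-22}$ with $b_0$ small. Then $\|K(s')\|\le1/2$.
For $\re s'>0$, uniqueness gives $R(s')=T(s')(I+K(s'))^{-1}$.
The right side is holomorphic on the disc $|s'-s|<3\sigma$, and its norm is
$O(\jb{\lambda}^{16})$. If two such discs meet, their intersection is convex and
meets $\re s'>0$, so the extensions agree.
For $b_0\jb{\lambda}^{-22}\le\re s\le1$ the same bound follows from \eqref{half}.
\hfill$\qed$

\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
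\section*{Appendix B: Proof of Proposition \ref{local}}

We use a regularization of Voigt type, chosen so that the estimates of
Subsection \ref{s:energy} survive. Let $n=N+2$, $0<\kappa\le1$ and
$\Theta=(1+\kappa\pa_t)^2$. Let $u^{\rm a}-\phi$ be the formal Taylor polynomial
of $u-\phi$ of degree $n+2$ at $t=0$, multiplied by a cut-off in $t$. We solve
\begin{equation}\label{reg}
\pa_t^2u-\Delta\Theta u+\nabla p=F(u,p)+f^\kappa,\qquad\dv u=g(u),
\end{equation}
where $f^\kappa=f-\Delta(\Theta-1)u^{\rm a}$, together with \eqref{bc} and
\eqref{ic}.

\smallskip
{\it Step 1: \eqref{reg} is an ordinary differential equation.}
Let $\mathcal V=H^{n+1}\cap H_0^1$, $u-\phi\in\mathcal V$ and
$\|\nabla u\|_{L^\infty}<2\delta_0$. Consider the linear problem
\begin{equation}\label{lin}
(1-\kappa^2\Delta)w+M^T\nabla\pi=h,\qquad Mw-d\in L^2_\sigma,
\end{equation}
where $h\in H^{n-1}$, $d\in H^1_0$ and $\dv d\in H^n$. We claim that it has a
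unique solution $w\in\mathcal V$, $\nabla\pi\in H^{n-1}$.

Testing with $w-M^{-1}d$ bounds $w$ in $H^1$. For the higher norms we apply
Lemma \ref{stokes} to $(w,\kappa^{-2}\pi)$, with $(M-I)^T\nabla\pi$ and
$\dv((M-I)w)$ on the right side. By Piola's identity the latter contains no
derivative of $M$. In the Moser inequalities for these two terms, the highest
norms of $(w,\kappa^{-2}\nabla\pi)$ have a coefficient $O(\delta_0)$,
independent of $\kappa$, and are absorbed. The remaining terms contain
$\|\nabla w\|_{L^\infty}$ or $\|\nabla\pi\|_{L^\infty}$, and are handled by the
equation and interpolation with the $H^1$ bound. This a priori estimate holds
uniformly with $u$ replaced by $\theta u$, $0\le\theta\le1$.
For $\theta=0$ the problem is solved by the Lax--Milgram lemma and
Lemma \ref{stokes}, so the method of continuity proves the claim.
The operator in \eqref{lin} is polynomial in $\nabla u$, so the solution depends
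smoothly on $(u,h,d)$.

Now \eqref{reg} is equivalent to \eqref{lin} for $w=\pa_t^2u$, with
$$h=\Delta u+\dv V'(\nabla u)+2\kappa\Delta u_1+f^\kappa,\qquad d=-\bM(X,u_1)u_1.$$
These have the required regularity when $(u-\phi,u_1)\in\mathcal V^2$.
Thus \eqref{reg} is a smooth ordinary differential equation in $\mathcal V^2$;
call its solution $u^\kappa$. By the choice of $f^\kappa$, the compatibility
condition and uniqueness for \eqref{lin}, the values $\pa_t^ju^\kappa(0)$,
$j\le n+2$, equal the formal ones. In particular they do not depend on $\kappa$.

\smallskip
{\it Step 2: uniform bounds.}
Suppose that $\Lambda\le\delta_0$ for $u=u^\kappa$ on $[0,T]$.
Let $C_T$ denote constants depending on $T$ and the data, but not on $\kappa$.
The derivation of \eqref{mod} applies to \eqref{reg}. It adds
$\frac{\kappa^2}2\|\nabla u_{k+1}\|^2$ to $E_k$, and it adds the term
$2\kappa\|\nabla u_{k+1}\|^2$, which has the favorable sign.
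Let $E(t)$ be the supremum over $[0,t]$ of the sum of the new $E_k$, $k\le n$.
Let $\mathcal Z(t)$ be the supremum over $[0,t]$ of
$$\cE_n+\sum_{i\le2}\ \sum_{l\le n-1}\|(\kappa\pa_t)^i\nabla u_l\|_{H^{n-l}}.$$

To replace \eqref{ell}, apply Lemma \ref{stokes} to $\Theta u_l$, whose
divergence is $\Theta\pa_t^lg(u)$. By Leibniz' rule the nonlinear terms are
$O(\delta_0\mathcal Z)$. Solving the equation $\Theta v=w$ explicitly, we have,
in any norm,
$$\sup_{[0,t]}\sum_{i\le2}\|(\kappa\pa_t)^iv\|
\ls\|v(0)\|+\kappa\|\pa_tv(0)\|+\sup_{[0,t]}\|w\|.$$
The induction leading to \eqref{ell} therefore gives
$\mathcal Z\le C_T+CE^{1/2}$. With \eqref{mod} and Gronwall's lemma we obtain
$\mathcal Z(T)\le C_T$. Consequently $u^\kappa$ can be continued as long as
$\Lambda\le\delta_0$, and $\Lambda$ is Lipschitz in $t$ with constant $C_T$.

\smallskip
{\it Step 3: differences.}
Let $(u,p)$ and $(u',p')$ solve \eqref{sys}, \eqref{bc}, \eqref{ic} with forces
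$f+h$ and $f+h'$, and let $\nabla u,\nabla u'$ be small.
Put $w=u-u'$. Let $\bar A$ and $\bar M$ be the averages of $I+V''$ and of $M$
along the segment from $u'$ to $u$. Then
$$\pa_t^2w-\dv(\bar A\nabla w)+\bar M^T\nabla(p-p')=h-h'+O(|\nabla w|),
\qquad\bar Mw\in L^2_\sigma.$$
Multiply by $\bar M^{-1}\pa_t(\bar Mw)=\pa_tw+Bw$, where
$B=\bar M^{-1}\pa_t\bar M$ is Lipschitz. The pressure disappears, and
\begin{multline*}
\frac d{dt}\int\Bigl(\frac12|\pa_tw|^2+\frac12\bar A[\nabla w,\nabla w]
+\pa_tw\cdot Bw\Bigr)dx\\
\le C_T(\|\pa w\|^2+\|w\|^2+\|h-h'\|^2).
\end{multline*}
Hence $\|w\|+\|\pa w\|\le C_T\|h-h'\|_{L^2L^2}$. Taking $h=h'=0$ and using
continuity in time, we get the uniqueness assertion.

\smallskip
{\it Step 4: the limit.}
Let $T_*$ be the supremum of those $T$ for which, for all small $\kappa$, the
solution $u^\kappa$ exists on $[0,T]$ with $\Lambda\le\delta_0$.
Since $\Lambda(0)\ls\ve$, Step 2 gives $T_*>0$.
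The function $u^\kappa$ solves \eqref{sys} with the additional force
$\Delta(\Theta-1)(u^\kappa-u^{\rm a})$, which is $O(\kappa)$.
By Steps 2 and 3 and interpolation, for $T<T_*$ the pair
$(u^\kappa,\nabla p^\kappa)$ converges on $[0,T]$ to a solution with
$\cE_n$ bounded, and $\Lambda$ converges uniformly.

Suppose that $T_*<\infty$ and that the limit has $\Lambda\le\delta_0/4$ on
$[0,T_*)$. For any $T<T_*$ and all small $\kappa$, we then have
$\Lambda\le\delta_0/2$ for $u^\kappa$ on $[0,T]$. By Step 2, $u^\kappa$
continues with $\Lambda\le\delta_0$ for a further time which is independent of
$T$ and $\kappa$. Taking $T$ close to $T_*$, we contradict the definition of
$T_*$.\hfill$\qed$

\end{document}
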